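\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sk}{\mathsf k}
\newcommand{\sK}{\mathsf K}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ep}{\epsilon_{\mathrm{PCA}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Skew}{skew}

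\begin{document}

\title[The sampling error of hypoelliptic diffusion maps]{Hypoelliptic Diffusion Maps: The Exact Order of the Sampling Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hypoelliptic diffusion maps (HDM) approximate the horizontal and vertical Laplacians of a fibre bundle from a sample drawn in two steps, first on the base and then on the fibres. We determine the exact order of the error, uniformly over the sample, with upper and lower bounds that match including their logarithms. The result holds on every closed fibre bundle with a connection, and it needs no relation between the two bandwidths or between the two sample sizes. On unit tangent bundles we show that estimating the tangent planes by local PCA adds to the rescaled Laplacian an error no larger in order than the error of the planes themselves, and that this is attained on spheres. We obtain necessary and sufficient conditions for consistency, the same with and without PCA, and a central limit theorem whose variance involves the curvature of the connection.
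\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many data sets consist of objects with an internal structure: a shape is made of points, an image of pixels, and a point of a manifold carries its tangent directions. Diffusion maps \cite{CL} organize the objects by a random walk on a similarity graph, and vector diffusion maps \cite{SW} let the walk carry a tangent vector along. The \emph{hypoelliptic}, or \emph{horizontal}, \emph{diffusion maps} (HDM) of Gao \cite{G1,G2} run the walk on the internal structures themselves.

The model behind HDM is a fibre bundle with a connection. One samples $N_B$ points of the $d$-dimensional base, and then $N_F$ points on the $m$-dimensional fibre over each of them. A step of the walk has horizontal length about $\sqrt\epsilon$ and vertical length about $\sqrt\delta$. To first order, the transition matrix acts on smooth functions as $I+\epsilon\cL^H+\delta\cL^V$, where $\cL^H$ and $\cL^V$ are weighted horizontal and vertical Laplacians. The basic statistical question is the size of the error in this approximation.

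For unit tangent bundles, \cite[Theorem 4.12]{G1} bounds the error at a sample point, with high probability, by
\begin{equation}\label{eq:gao}
O\bigl(\epsilon^2+\delta^2+N_B^{-1/2}\epsilon^{-d/4}+N_F^{-1/2}\epsilon^{-d/2}\delta^{-(d-1)/4}\bigr),
\end{equation}
provided that $\delta=O(\epsilon)$ and $N_F/N_B$ has a positive finite limit. If the tangent planes are estimated by local PCA with bandwidth $\ep$, then \cite[Theorem 4.14]{G1} adds the term $\delta^{-1}(\ep^{1/2}+\epsilon^{3/2})$. This term is at least of order $\sqrt\epsilon$. It exceeds the terms $\epsilon\cL^H$ and $\delta\cL^V$, so that theorem does not yield convergence of the rescaled Laplacian. The sequel \cite{G2} extends the continuous theory to general bundles, and returns to unit tangent bundles for finite samples.

In this paper we find the true order of the error on an arbitrary closed bundle. For $\delta=O(\epsilon)$, the largest error over the sample is bounded above and below by constant multiples of
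\begin{equation}\label{eq:intro}
\epsilon^2+\sqrt{\frac{\epsilon\log N_B}{N_B\epsilon^{d/2}}}+\sqrt{\frac{\epsilon\log(N_BN_F)}{N_BN_F\epsilon^{d/2}\delta^{m/2}}}.
\end{equation}
Theorem~\ref{thm:exact} covers all ratios $\delta/\epsilon$ and all $N_F\ge1$. The fibre term depends on the total number of points, so most neighbouring fibres may contain no neighbour of a given vertex. Local PCA adds only $\epsilon\eta$, where $\eta$ is the accuracy of the estimated planes (Theorem~\ref{thm:pca}). In particular HDM built from a bare point cloud is consistent, also in the hypoelliptic limit $\delta/\epsilon\to0$. We also identify the limiting law of the error at a point (Theorem~\ref{thm:clt}). Its variance changes form at the scale $\delta\asymp\epsilon^2$, where it involves convolution on a nilpotent group.

For a single manifold and an i.i.d.\ sample, pointwise convergence is well understood. Singer \cite{S} obtained the second term of \eqref{eq:intro}, at one point and without density normalization. Gin\'e and Koltchinskii \cite{GK} proved a central limit theorem and uniform rates. Normalized kernels are treated in \cite{HAL}, and Cheng and Wu \cite{CW} showed that the normalization need not slow the rate. We use the same observation, that an error in the degrees is multiplied by a small increment of the test function. Local PCA followed by alignment, and the third-order agreement between alignment and parallel transport, are due to Singer and Wu \cite{SW}. Transport along two-step paths also occurs in the landmark method of \cite{YWWT}, where the connection is assumed known and the curvature contributes only to higher order. Our lower bounds use the second moment argument for mixtures from minimax testing \cite{IS}.

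Two features of the proof account for the gain. We integrate over the fibres before comparing estimated and true transports, so the kernel is never differentiated at the scale $\sqrt\delta$. We also treat the error of an estimated transport as the holonomy of a thin quadrilateral in a Grassmannian, whose leading terms cancel when averaged over neighbours.

Section~\ref{sec:form} fixes the setting. Section~\ref{sec:finite} states the error bounds, Section~\ref{sec:clt} the limit theorem, and Section~\ref{sec:disc} what remains open. Appendix~\ref{app:prelim} collects preliminaries, and the proofs are in Appendix~\ref{app:proofs}.

\section{The Formulation}\label{sec:form}

\subsection{Basic Setup}

\begin{assumption}\label{ass}
\begin{enumerate}
\item $M\subset\R^D$ is a smooth closed submanifold of dimension $d\ge1$, and $E\subset M\times\R^{D'}$ is a smooth closed submanifold whose projection onto $M$ is a surjective submersion. The fibres $E_x\subset\R^{D'}$ have dimension $m\ge1$. The base and the fibres carry the induced metrics and volumes.
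\item $E$ has a smooth Ehresmann connection. For nearby $x,y$, the map $P_{yx}:E_x\to E_y$ is parallel transport along the shortest geodesic. It need not be an isometry.
\item $K:[0,\infty)^2\to[0,\infty)$ is smooth and supported in $[0,1]^2$, and $\sK(u,\omega)=K(|u|^2,|\omega|^2)$ has integral one over $\R^d\times\R^m$. A number $\alpha\in[0,1]$ is fixed.
\item $p$ is a smooth positive probability density on $E$, with marginal $\bar p(x)=\int_{E_x}p(x,w)\,dw$ and conditional density $q=p/\bar p$. The points $\xi_1,\dots,\xi_{N_B}$, $N_B\ge2$, are i.i.d.\ with density $\bar p$. Given these, the points $v_{j,s}\in E_{\xi_j}$, $1\le s\le N_F$, are independent with densities $q(\xi_j,\cdot)$.
\end{enumerate}
\end{assumption}

The setting of \cite{G1} is the unit tangent bundle $UTM$ with the Levi-Civita connection, for which $m=d-1$. We call the points $z_{j,s}=(\xi_j,v_{j,s})$ \emph{vertices}, and write $P_{ji}=P_{\xi_j\xi_i}$ and $t_{ij}=|\xi_i-\xi_j|^2/\epsilon$.

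\begin{definition}
\emph{Correspondences} are $C^1$ maps $T_{ji}:E_{\xi_i}\to E_{\xi_j}$, given for $|\xi_i-\xi_j|\le2\sqrt\epsilon$ and determined by the base sample, with $T_{ii}$ the identity. They are \emph{exact} if $T_{ji}=P_{ji}$. For $z=(\xi_i,v)$ and $z'=(\xi_j,w)$ put
\[
\hat K(z,z')=K\bigl(t_{ij},|T_{ji}v-w|^2/\delta\bigr)
\]
if $i\ne j$ and $t_{ij}\le1$, and $\hat K(z,z')=0$ otherwise. With all sums running over vertices, the HDM transition matrix is
\[
\hat Hf(z)=\frac{\sum_{z'}\hat K(z,z')\hat p(z')^{-\alpha}f(z')}{\sum_{z'}\hat K(z,z')\hat p(z')^{-\alpha}},\qquad \hat p(z')=\sum_{z''}\hat K(z',z'').
\]
\end{definition}

For exact correspondences on $UTM$ this is the matrix $\hat H^\alpha_{\epsilon,\delta}$ of \cite{G1}.

\subsection{The Limiting Operators and the Error}

Define
\[
M_0(t)=\int_{\R^m}K(t,|\omega|^2)\,d\omega,\qquad M_2(t)=\int_{\R^m}\omega_1^2K(t,|\omega|^2)\,d\omega,
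\]
and $\sk(u)=M_0(|u|^2)$, $m_{21}=\iint u_1^2\sK$, $m_{22}=\iint\omega_1^2\sK$. Put $\kappa=0$ if $M_2=m_{22}M_0$, as happens for product kernels, and $\kappa=1$ otherwise.

For $z=(x,v)$, let $\nabla^Hf(z)$ and $\Delta^Hf(z)$ be the gradient and Laplacian at $0\in T_xM$ of $u\mapsto f(\exp_xu,P_{\exp_xu,x}v)$. Let $\nabla^V$ and $\Delta^V$ be the gradient and Laplacian of the fibre. Set
\begin{align*}
\cL^Hf&=\tfrac12m_{21}\bigl(\Delta^Hf+2(1-\alpha)\langle\nabla^H\log p,\nabla^Hf\rangle\bigr),\\
\cL^Vf&=\tfrac12m_{22}\bigl(\Delta^Vf+2(1-\alpha)\langle\nabla^V\log p,\nabla^Vf\rangle\bigr),
\end{align*}
and $\cL=\epsilon\cL^H+\delta\cL^V$. The error at a vertex and the uniform error are
\[
\cE(z)=\sup_{\|f\|_{C^4(E)}\le1}\bigl|\hat Hf(z)-f(z)-\cL f(z)\bigr|,\qquad \cE=\max_{j,s}\cE(z_{j,s}).
\]
If $\hat Hf(z)$ is undefined, for instance because $z$ has no neighbour, we put $\cE(z)=\infty$.

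The numbers of neighbouring fibres and of neighbouring vertices have the orders
\[
n_B=N_B\epsilon^{d/2},\qquad n_E=N_BN_F\epsilon^{d/2}\delta^{m/2}.
\]
We write
\[
\mu_B=\sqrt{\frac{\log N_B}{n_B}},\quad \mu_F=\sqrt{\frac{\log(N_BN_F)}{n_E}},\quad s_B=\sqrt\epsilon+\kappa\delta,\quad s_F=\sqrt\epsilon+\sqrt\delta,
\]
\[
\cR=\epsilon^2+\delta^2+s_B\mu_B+s_F\mu_F,\qquad \sigma=\frac{s_B}{\sqrt{n_B}}+\frac{s_F}{\sqrt{n_E}}.
\]
Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, never depend on the bandwidths or the sample sizes. Along a sequence of parameters, ``w.h.p.'' means with probability tending to one.

\section{Finite Sampling on Fibre Bundles}\label{sec:finite}

\subsection{Sampling without Noise}

\begin{theorem}[Exact Order of the Error]\label{thm:exact}
Let the correspondences be exact.
\begin{enumerate}[(i)]
\item For every $A\ge1$ there are $c,C$ such that, if $\epsilon,\delta,\mu_B,\mu_F\le c$, then $\cE\le C\cR$ with probability at least $1-N_B^{-A}$.
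\item There is $c$ such that $\cE\ge c\cR$ w.h.p.\ along every sequence with $\epsilon,\delta,\mu_B,\mu_F\to0$.
\end{enumerate}
\end{theorem}

Part (i) is a special case of a bound for arbitrary correspondences. Define their largest error and their largest locally averaged error by
\[
\tau=\max_{i,j}\|T_{ji}-P_{ji}\|_{C^1(E_{\xi_i};\R^{D'})},\qquad
\bar\tau=\max_i\sup_{v\in E_{\xi_i}}\Bigl|\frac1{n_B}\sum_{j\ne i}M_0(t_{ij})(T_{ji}v-P_{ji}v)\Bigr|.
\]

\begin{theorem}[Inexact Correspondences]\label{thm:inexact}
For every $A\ge1$ there are $c,C$ with the following property. If $\epsilon,\delta,\mu_B,\mu_F\le c$, then outside an event of probability $N_B^{-A}$,
\[
\tau\le\sqrt\epsilon\quad\Longrightarrow\quad\cE\le C(\cR+\sqrt\epsilon\,\tau+\bar\tau).
\]
\end{theorem}

No negative power of $\delta$ multiplies $\tau$. The correspondences may be wrong by many fibre bandwidths, in which case the graph and the exact graph may have no edge in common.

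\subsection{Sampling from Empirical Tangent Spaces}

Let $E=UTM$ with $d\ge2$, and suppose that only the point cloud $\xi_1,\dots,\xi_{N_B}$ and the dimension $d$ are known. We identify a $d$-plane with the orthogonal projection onto it, and write $\Pi(x)$ for $T_xM$. For nearby planes, $U(\Lambda',\Lambda)$ denotes the isometry from $\Lambda$ to $\Lambda'$ in the polar decomposition of $\Lambda'\Lambda$.

\begin{definition}[The PCA model]\label{def:pca}
Let $\phi\ge0$ be a bounded measurable function supported in $[0,1]$, with positive integral. Let the columns of $B_j$ be $d$ leading orthonormal eigenvectors of
\[
\sum_k\phi\bigl(|\xi_k-\xi_j|/\sqrt{\ep}\bigr)(\xi_k-\xi_j)(\xi_k-\xi_j)^\top.
\]
Put $\hat\Pi_j=B_jB_j^\top$, and let $O_{ji}$ be the orthogonal matrix closest to $B_j^\top B_i$. Draw independent uniform points $c_{j,s}\in S^{d-1}$, and form $\hat H$ from the weights $K(t_{ij},|O_{ji}c_{i,s}-c_{j,s'}|^2/\delta)$, $i\ne j$. The vertex $(j,s)$ represents the unit tangent vector $v_{j,s}=U(\Pi(\xi_j),\hat\Pi_j)B_jc_{j,s}$.
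\end{definition}

This is the matrix of \cite[Definition 4.13]{G1}. It fits Section~\ref{sec:form} with $q$ constant and
\begin{equation}\label{eq:T}
T_{ji}=U(\Pi(\xi_j),\hat\Pi_j)\,U(\hat\Pi_j,\hat\Pi_i)\,U(\hat\Pi_i,\Pi(\xi_i)).
\end{equation}
Ties and degenerate polar decompositions may be resolved arbitrarily. Put
\[
\mu_P=\sqrt{\frac{\log N_B}{N_B\ep^{d/2}}},\qquad \eta=\ep+\sqrt{\ep}\,\mu_P .
\]
We shall see that $|\hat\Pi_j-\Pi(\xi_j)|\le C\eta$. For exact correspondences we set $\eta=0$. A sequence of parameters is \emph{admissible} if $\epsilon,\delta\to0$ and, in the PCA model, also $\mu_B$, $\mu_P$ and $\ep\sqrt{\log N_B}$ tend to zero.

\begin{theorem}[Empirical Tangent Planes]\label{thm:pca}
Consider the PCA model.
\begin{enumerate}[(i)]
\item For every $A\ge1$ there are $c,C$ such that, if $\epsilon,\delta,\ep,\mu_B,\mu_F,\mu_P\le c$, then
\[
\cE\le C(\cR+\epsilon\eta)
\]
with probability at least $1-N_B^{-A}$.
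\item Along an admissible sequence with $\mu_F\to0$, w.h.p.\ $\cE\ge c(\epsilon^2+\delta^2)$ and $\cE\ge c\cR-C\epsilon\eta$.
\item If in addition $M$ is the unit sphere of $\R^{d+1}$ and $\bar p$ is not constant, then w.h.p.\ $\cE\ge c(\cR+\epsilon\eta)$.
\end{enumerate}
\end{theorem}

The three bandwidths are unrelated. The choice $\ep=\epsilon$ gives $\epsilon\eta=\epsilon^2+\epsilon^{3/2}\mu_B\le\cR$. With that choice, not knowing the tangent planes does not change the order of the error.

\begin{remark}
In \cite{G1} a vertex is labelled by the normalized projection of $B_jc_{j,s}$ onto $T_{\xi_j}M$. That map is an isometry only up to $O(\eta^2)$, which is why we use $U$. The two labels differ by $O(\eta^2)$ and the matrix is the same, so $\cE$ changes by $O(\eta^2)$. The hypothesis $\sqrt{\ep}\ll\delta=O(\epsilon)$ of \cite{G1} gives $\eta\le\epsilon$, and then (i) holds for either labelling.
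\end{remark}

\subsection{Consistency and the Choice of Bandwidths}

\begin{corollary}\label{cor}
Consider exact correspondences or the PCA model, along an admissible sequence with $\delta=O(\epsilon)$.
\begin{enumerate}[(a)]
\item Fix $z\in E$ and condition on $z_{1,1}=z$. Then $\cE(z)/\epsilon\to0$ in probability if and only if
\[
N_B\,\epsilon^{d/2+1}\min(1,N_F\delta^{m/2})\to\infty .
\]
\item $\cE/\epsilon\to0$ in probability if and only if
\[
\frac{N_B\epsilon^{d/2+1}}{\log N_B}\to\infty\quad\text{and}\quad\frac{N_BN_F\epsilon^{d/2+1}\delta^{m/2}}{\log(N_BN_F)}\to\infty .
\]
\end{enumerate}
\end{corollary}

For $\delta\asymp\epsilon$, minimizing $\cR/\epsilon$ gives the best uniform rate for the rescaled Laplacian $\epsilon^{-1}(\hat H-I)$:
\begin{equation}\label{eq:rate}
\Bigl(\frac{\log N_B}{N_B}\Bigr)^{\frac2{d+6}}+\Bigl(\frac{\log(N_BN_F)}{N_BN_F}\Bigr)^{\frac2{d+m+6}}.
\end{equation}
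On $UTM$ the first term dominates once $N_F\ge N_B^{(d-1)/(d+6)}$. In comparison, \eqref{eq:gao} gives at best $N_B^{-2/(3d+7)}$, using $N_F\asymp N_B$. With $\delta=\epsilon^2$, the rescaled Laplacian converges to the purely horizontal operator $\cL^H$, at the rate \eqref{eq:rate} with $2m$ in place of $m$. Both rates are achieved in the PCA model with $\ep=\epsilon$.

\section{Fluctuations and Curvature}\label{sec:clt}

Fix $z=(x,v)$. For $y=\exp_xu$ and $y'=\exp_xu'$, the difference $P_{y'y}P_{yx}v-P_{y'x}v$ is smooth, and vanishes when $u=0$, $u'=0$ or $u=u'$. Therefore
\begin{equation}\label{eq:curv}
P_{y'y}P_{yx}v-P_{y'x}v=\tfrac12\Omega_z(u,u')+O\bigl((|u|+|u'|)^3\bigr)
\end{equation}
for an alternating bilinear map $\Omega_z$ with values in $T_vE_x$. This is the curvature of the connection. For $g$ on $T_xM\times T_vE_x$ and $0\le\lambda<\infty$ put
\[
(g\star_\lambda\sK)(u,\omega)=\iint g(u',\omega')\,\sK\bigl(u-u',\ \omega-\omega'-\tfrac\lambda2\Omega_z(u',u)\bigr)\,du'd\omega',
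\]
and put $g\star_\infty\sK=0$. For finite $\lambda$ this is convolution on the nilpotent group with bracket $\lambda\Omega_z$. Given $f$, define
\begin{align*}
g_B(u)&=\sqrt\epsilon\,\sk(u)\langle\nabla^Hf(z),u\rangle+\delta\bigl(m_{22}^{-1}M_2-M_0\bigr)(|u|^2)\,\cL^Vf(z),\\
g_F(u,\omega)&=\sK(u,\omega)\bigl(\sqrt\epsilon\,\langle\nabla^Hf(z),u\rangle+\sqrt\delta\,\langle\nabla^Vf(z),\omega\rangle\bigr).
\end{align*}
Call $f$ \emph{nondegenerate} at $z$ if $\nabla^Hf(z)$, $\nabla^Vf(z)$ and $\cL^Vf(z)$ are all nonzero.

\begin{theorem}[Central Limit Theorem]\label{thm:clt}
Consider exact correspondences or the PCA model, along an admissible sequence with $n_B,n_E\to\infty$, and condition on $z_{1,1}=z$. Then $\cE(z)=O_P(\epsilon^2+\delta^2+\epsilon\eta+\sigma)$.

Suppose further that $\epsilon^2+\delta^2+\epsilon\eta=o(\sigma)$ and $\epsilon/\sqrt\delta\to\lambda\in[0,\infty]$, with $\Omega_z\ne0$ if $\lambda=\infty$. Let $f\in C^\infty(E)$ be nondegenerate at $z$; if $\delta=O(\epsilon)$, it suffices that $\nabla^Hf(z)\ne0$. Then
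\[
V:=\frac{\|g_B-\alpha\,g_B*\sk\|_{L^2}^2}{n_B\,\bar p(x)}+\frac{\|g_F-\alpha\,g_F\star_\lambda\sK\|_{L^2}^2}{n_E\,p(z)}\asymp\sigma^2,
\]
and $V^{-1/2}\bigl(\hat Hf(z)-f(z)-\cL f(z)\bigr)$ converges in law to $N(0,1)$.
\end{theorem}

The convolutions arise because the normalization at a neighbour of $z$ depends on points two steps away. When $\delta\ll\epsilon^2$, holonomy scatters these points over many fibre bandwidths, and $\alpha$ drops out of the fibre variance.

\section{Discussion and Future Work}\label{sec:disc}

The results above determine the order of the error of HDM on smooth functions. They leave the following questions open.

\begin{enumerate}[1)]
\item \emph{Flat points.} If $\delta\ll\epsilon^2$ and $\Omega_z=0$, Lemma~\ref{lem:var} gives the order of the variance but not its constant.
\item \emph{The PCA term.} We prove that $\epsilon\eta$ is attained on spheres with nonconstant density. We do not classify the embeddings and densities for which it can be improved.
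\item \emph{Other noise.} Our base points lie exactly on $M$, and the correspondences do not depend on the fibre samples. In shape analysis the correspondences are usually computed from those samples.
\end{enumerate}

\appendix

\section{Geometric and Probabilistic Preliminaries}\label{app:prelim}

From now on $h=\sqrt\epsilon$ and $b=\sqrt\delta$.

\subsection{Kernel Expansions}

For a function $g$ on $E$ define
\begin{align*}
\cA_tg(y,w)&=b^{-m}\int_{E_y}K(t,|w-w'|^2/\delta)\,g(y,w')\,dw',\\
\cK g(x,v)&=h^{-d}\int_M\cA_{|x-y|^2/\epsilon}\,g(y,P_{yx}v)\,dy .
\end{align*}
Put $\rho=\cK p$ and $\tilde Hf=\cK(p\rho^{-\alpha}f)/\cK(p\rho^{-\alpha})$. Part (iii) below is the expansion of \cite{G1,G2}. We include a proof because we need the smooth dependence on $h$ and $b$.

\begin{lemma}\label{lem:exp}
Let $f,g$ be smooth on $E$, where $g$ may depend smoothly on $(h,b)$, evenly in each variable.
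\begin{enumerate}[(i)]
\item $\cA_tg$ and $\cK g$ extend smoothly in all variables to a neighbourhood of $h=b=0$, and are even in $h$ and in $b$. We have $\cA_tg=M_0(t)g$ at $b=0$, and $\cK g=g$ at $h=b=0$.
\item At any $z\in E$,
\[
\cA_t[g\,(f-f(z))](z)=\tfrac\delta2M_2(t)\bigl(g\Delta^Vf+2\langle\nabla^Vg,\nabla^Vf\rangle\bigr)(z)+O(\delta^2).
\]
For a $C^1$ function $e$ on the fibre, $|\cA_t[e\,(f-f(z))](z)|\le C\delta\|e\|_{C^1}$.
\item $\tilde Hf=f+\cL f+O(\epsilon^2+\delta^2)$, whatever the ratio $\delta/\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute $w'=\exp_w(b\omega)$, $|\omega|\le2$, using the exponential map of the fibre. The kernel argument $|w'-w|^2/b^2=|\omega|^2+O(b^2)$ and the Jacobian $1+O(b^2)$ are smooth. The integrand is unchanged under $(b,\omega)\mapsto(-b,-\omega)$. The substitution $y=\exp_x(hu)$ has the same properties. This proves (i).

In (ii) the factor $f-f(z)$ vanishes at $b=0$. The coefficient of $b^2$ is therefore the integral against $K(t,|\omega|^2)$ of the quadratic Taylor term of $g(f-f(z))$, and the remainder is $O(b^4)$ by evenness. For the second claim write $e=e(z)+O(b\|e\|_{C^1})$.

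By (i), $\rho$ and $\tilde Hf$ are smooth and even in $h$ and $b$. Hence $\tilde Hf=f+h^2a_1+b^2a_2+O(h^4+b^4)$. Setting $h=0$ and using (ii) gives $a_2=\cL^Vf$. Setting $b=0$ and making the same computation in $u$ gives $a_1=\cL^Hf$.
\end{proof}

\subsection{Alignment of Planes}

The map $U(\Lambda',\Lambda)=\Lambda'\Lambda(I-(\Lambda-\Lambda')^2)^{-1/2}$ is smooth near the diagonal, and $U(\Lambda,\Lambda')U(\Lambda',\Lambda)=\Lambda$; compare \cite[\S I.4.6]{Kato}. Let $\cP$ send a symmetric matrix to the spectral projection of its $d$ largest eigenvalues. It is smooth where these are separated from the others.

Fix $x\in M$. For small $a\in T_xM$ and small symmetric matrices $Y,Y'$, put $y=\exp_xa$, $\Lambda=\cP(\Pi(x)+Y)$ and $\Lambda'=\cP(\Pi(y)+Y')$. With $P$ the Levi-Civita transport, define
\[
\Psi(a,Y,Y')=P_{xy}\,U(\Pi(y),\Lambda')\,U(\Lambda',\Lambda)\,U(\Lambda,\Pi(x))-I\quad\text{on }T_xM .
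\]
This is smooth in all variables, including $x$. Write $\II$ for the second fundamental form, $\II_a=\II(a,\cdot)$, $Y^\perp=(I-\Pi(x))Y\Pi(x)$ and $\Skew X=(X-X^\top)/2$.

\begin{lemma}\label{lem:psi}
We have $\Psi(a,0,0)=O(|a|^3)$ and
\[
\Psi(0,Y,Y)=\Psi(0,Y,0)=\Psi(0,0,Y')=0 .
\]
Up to terms of third order in $(a,Y,Y')$,
\[
\Psi(a,Y,Y')=\Skew\bigl(\II_a^\top(Y+Y')^\perp+(Y'^\perp)^\top Y^\perp\bigr).
\]
\end{lemma}

\begin{proof}
The three identities follow from $U(\Lambda,\Lambda')U(\Lambda',\Lambda)=\Lambda$. A plane $\Lambda_G$ near $T_xM$ is the graph of a map $G:T_xM\to(T_xM)^\perp$, and
$Q_G:=U(\Lambda_G,\Pi(x))=(I+G)(I+G^\top G)^{-1/2}$. Up to fourth order,
\[
Q_{G'}^\top Q_G=I+G'^\top G-\tfrac12(G^\top G+G'^\top G'),
\]
so its polar factor $Q_{G'}^\top U(\Lambda_{G'},\Lambda_G)Q_G$ is $I+\Skew(G'^\top G)$ to that order.

Along the geodesic $\exp_x(t\theta)$, the tangent plane has $G=t\II_\theta+O(t^2)$. The covariant derivative of the frame $Q_G$ is given by $Q_G^\top\dot Q_G=\Skew(G^\top\dot G)+O(t^3)=O(t^2)$. Thus $U(\Pi(y),\Pi(x))=P_{yx}+O(|a|^3)$, as in \cite{SW}. Finally, the graph maps of $\Lambda,\Lambda',\Pi(y)$ are to first order $Y^\perp$, $\II_a+Y'^\perp$ and $\II_a$. Multiplying the two polar factors gives the expansion.
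\end{proof}

\subsection{Deviations and Maxima}

Let $Y_k$ be finitely many independent random points and let $n\ge1$. Put $\hat\nu\varphi=n^{-1}\sum_k\varphi(Y_k)$, $\nu=\E\hat\nu$ and $\G=\hat\nu-\nu$.

\begin{lemma}\label{lem:conc}
Let $1\le\ell\le n$ and $\theta=\sqrt{\ell/n}$. Each bound below holds with probability at least $1-e^{-A\ell}$, with $C$ depending only on $A$ and $C_0$.
\begin{enumerate}[(i)]
\item If $|\varphi|\le1$ and $\nu|\varphi|\le C_0$, then $|\G\varphi|\le C\theta$.
\item If $|\Phi(y,y')|\le1_S(y)$, $\nu(S)\le C_0$ and $\sup_y\nu|\Phi(y,\cdot)|\le C_0$, then $|(\G\otimes\G)\Phi|\le C\theta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Bernstein's inequality. For (ii) we use the following consequence of \cite[Theorem 3.3]{GLZ} and the decoupling inequality of \cite{PM}. Suppose that the $H_{kl}(Y_k,Y_l)$, $k\ne l$, have mean zero in each variable separately, and that
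\[
|H_{kl}|\le a_1,\quad \sup_{l,y}\sum_k\E\bigl[H_{kl}(Y_k,y)^2+H_{lk}(y,Y_k)^2\bigr]\le a_2^2,\quad\sum_{k,l}\E H_{kl}^2\le a_3^2 .
\]
Then for $t\ge1$ we have $|\sum_{k\ne l}H_{kl}|\le C(a_1t^2+a_2t^{3/2}+a_3t)$ with probability at least $1-Ce^{-t}$.

Now $n^2(\G\otimes\G)\Phi=\sum_{k,l}H_{kl}(Y_k,Y_l)$, where $H_{kl}$ is $\Phi$ centred in its two variables under the laws of $Y_k$ and $Y_l$. We may take $a_1=4$, $a_2^2=Cn$ and $a_3=Cn$, so the off-diagonal sum is $O(n\ell)$. The diagonal terms are independent and bounded by $4$, and their absolute values have total mean at most $4n\nu(S)$. Their sum is $O(n)$ by Bernstein's inequality.
\end{proof}

\begin{lemma}\label{lem:max}
Along a sequence with $J\to\infty$, let $X_a=\sum_k(\varphi_a(Y_k)-\E\varphi_a(Y_k))$ for $a\le J$, with $\Var X_a\asymp1$. Suppose that $\max_a\sup\varphi_a^2$ and
\[
\max_{a\ne a'}\sum_k\bigl(\E|\varphi_a\varphi_{a'}|(Y_k)+\E|\varphi_a|(Y_k)\,\E|\varphi_{a'}|(Y_k)\bigr)
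\]
are $o(1/\log J)$. Then $\max_aX_a\ge c\sqrt{\log J}$ w.h.p.
\end{lemma}

\begin{proof}
Let $t=c_1\sqrt{\log J}$ and $W_a=e^{tX_a}/\E e^{tX_a}$. Since $t\varphi_a\to0$ uniformly, independence gives
\[
\E W_aW_{a'}\le\exp\Bigl(2\sum_k\bigl|\operatorname{Cov}(e^{t\varphi_a(Y_k)},e^{t\varphi_{a'}(Y_k)})\bigr|\Bigr).
\]
For $a\ne a'$ this is $1+o(1)$. For $a=a'$ it is at most $e^{Ct^2}\le\sqrt J$ if $c_1$ is small. So $J^{-1}\sum W_a\to1$ in $L^2$, and w.h.p.\ some $W_a\ge1/2$. For that index, $tX_a\ge\log\E e^{tX_a}-\log2\ge ct^2-\log2$.
\end{proof}

\section{Proofs of Theorems \ref{thm:exact}, \ref{thm:inexact}, \ref{thm:pca} and \ref{thm:clt}}\label{app:proofs}

\subsection{A Linear Representation of the Error}

Fix a smooth $f$ and an index $i$, and put $x=\xi_i$. Write points near $x$ as $y=\exp_x(hu)$, and let $u_j$ correspond to $\xi_j$. For functions supported in $|u|\le4$ put
\[
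\hat\nu_B\varphi=n_B^{-1}\sum_{j\ne i}\varphi(u_j),\qquad\nu_B=\E(\hat\nu_B\mid\xi_i),\qquad\G_B=\hat\nu_B-\nu_B .
\]
The density of $\nu_B$ is $\bar p(x)+O(h)$. On the union of the sampled fibres put
\[
\hat\nu_F\varphi=n_E^{-1}\sum_{j,s}\varphi(z_{j,s}),\qquad\nu_F\varphi=\frac1{n_Bb^m}\sum_j\int_{E_{\xi_j}}\varphi q\,dw,\qquad\G_F=\hat\nu_F-\nu_F .
\]
Thus $\nu_F$ is the mean of $\hat\nu_F$ given the base sample. For $z=(x,v)$ let $f_*=\tilde Hf(z)$, and define
\begin{gather*}
\bar\rho(z')=\nu_F\hat K(z',\cdot),\qquad\gamma(z')=\hat K(z,z')\bar\rho(z')^{-\alpha}(f(z')-f_*),\\
\Phi(z',z'')=\frac{\gamma(z')\hat K(z',z'')}{\bar\rho(z')},\qquad\chi=\int\Phi(z',\cdot)\,\nu_F(dz'),\qquad\psi=\gamma-\alpha\chi,\\
X_B(z)=\bar p(x)^{-1}\G_B(g_B-\alpha g_B*\sk),\qquad X_F(z)=p(z)^{\alpha-1}\G_F\psi .
\end{gather*}

\begin{proposition}\label{prop:lin}
Let $\ell_B\ge\max(1,\log n_B)$ and $\ell_F\ge\max(1,\log n_E)$. Put $\theta_B=\sqrt{\ell_B/n_B}$ and $\theta_F=\sqrt{\ell_F/n_E}$, and suppose that $\vartheta:=h+b+\theta_B+\theta_F\le c$. There is an event $\mathcal B_i$, determined by the base sample, with $\mathbb P(\mathcal B_i\mid\xi_i)\ge1-e^{-\ell_B}$, such that the following holds on $\mathcal B_i\cap\{\tau\le h\}$. For each vertex $z$ over $\xi_i$, with probability at least $1-e^{-\ell_F}$ given the base sample and $z$,
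\[
\hat Hf(z)-f(z)-\cL f(z)=(1+O(\vartheta))\bigl(X_B(z)+X_F(z)\bigr)+O(R),
\]
where $|X_B|\le Cs_B\theta_B$, $|X_F|\le Cs_F\theta_F$ and
\[
R=\epsilon^2+\delta^2+\bar\tau+(h+\theta_B)\tau+h^2\theta_B+s_B\theta_B^2+s_F\theta_F^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the base event.} Consider a family $\varphi(u;u',w)$ supported in $|u|\le4$, with parameters $|u'|\le2$ and $w\in E_x$. Nearby fibres are identified with $E_x$ by parallel transport. Suppose that $\varphi$ and its first derivatives in the parameters are $O(a)$. The parameter set has an $n_B^{-1}$-net of $O(n_B^{d+m})$ points. So Lemma~\ref{lem:conc}(i) gives, outside an event of probability $e^{-A\ell_B}$ with $A$ as large as we wish,
\begin{equation}\label{eq:net}
\hat\nu_B\{|u|\le4\}\le C,\qquad\sup_{u',w}|\G_B\varphi|\le Ca\theta_B .
\end{equation}
On $\mathcal B_i$ we require \eqref{eq:net} for the finitely many families used below.

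For every $v$, the function $g_B$ is a combination of $d+1$ fixed functions with coefficients $O(s_B)$. By Lemma~\ref{lem:conc} we may therefore also require, for all $v$, that $|X_B|\le Cs_B\theta_B$ and
\begin{equation}\label{eq:quad}
\bigl|(\G_B\otimes\G_B)[g_B(u)\sk(u'-u)]\bigr|\le Cs_B\theta_B^2 .
\end{equation}
For later use we require as well that $|\G_B1_Q|\le C\theta_B$ for the $O(\theta_B^{-1/2})$ cells $Q$ of a grid of mesh $\theta_B^{1/(2d)}$ in $|u|\le4$.

\emph{Step 2: the averaged degrees.} For $t_{ij}\le1$ we have
\[
\bar\rho(\xi_j,w)=n_B^{-1}\sum_{k\ne j}\cA_{t_{jk}}q(\xi_k,T_{kj}w).
\]
Replacing $T$ by $P$ changes this by $O(\tau)$ in $C^1(E_{\xi_j})$. With $y=\exp_x(hu)$ and $y'=\exp_x(hu')$, the function
\[
\cA_{|y-y'|^2/\epsilon}\,q(y,P_{yy'}w)-\rho(y',w)\,\sk(u-u')/\bar p(x)
\]
is smooth, even in $b$, and zero at $h=b=0$. It is therefore $O(h+\delta)$, with all its derivatives in $(u',w)$. Moreover, for any $\varphi$ supported in $|u|\le4$,
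\[
n_B^{-1}\sum_{k\ne j}\varphi(u_k)-h^{-d}\int\varphi\,\bar p\,dy=\G_B\varphi+O(\sup|\varphi|/n_B).
\]
Let $\zeta_j$ be the left side for $\varphi=\sk(\cdot-u_j)/\bar p(x)$. By \eqref{eq:net}, $|\zeta_j|\le C\theta_B$ and
\begin{equation}\label{eq:deg}
\bar\rho(\xi_j,\cdot)=(1+\zeta_j)\rho(\xi_j,\cdot)+O\bigl((h+\delta)\theta_B+\tau\bigr)\quad\text{in }C^1(E_{\xi_j}).
\end{equation}
So the leading relative fluctuation is constant on each fibre.

\emph{Step 3: the averaged numerator.} We have
\[
\nu_F\gamma=n_B^{-1}\sum_{j\ne i}\cA_{t_{ij}}\bigl[q\bar\rho^{-\alpha}(f-f_*)\bigr](\xi_j,T_{ji}v).
\]
Since $f(\xi_j,T_{ji}v)-f_*=O(h+\delta)$, Lemma~\ref{lem:exp}(ii) shows that the error term of \eqref{eq:deg} contributes $O((h+\delta)^2\theta_B+(h+\delta)\tau)$. This is $O(R)$, because $\delta\tau\le\delta^2+h\tau$. Hence
\[
\nu_F\gamma=n_B^{-1}\sum_{j\ne i}(1+\zeta_j)^{-\alpha}\,\Gamma(\xi_j,T_{ji}v)+O(R),\qquad\Gamma(y,w)=\cA_{|x-y|^2/\epsilon}\,G(y,w),
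\]
where $G=q\rho^{-\alpha}(f-f_*)$. Extend $G$ smoothly to the ambient space. On $E_{\xi_j}$ we have $\Gamma=M_0(t_{ij})G+O(\delta)$ in $C^1$, so
\[
\Gamma(\xi_j,T_{ji}v)-\Gamma(\xi_j,P_{ji}v)=M_0(t_{ij})\,\partial_wG(z)(T_{ji}v-P_{ji}v)+O((h+\delta)\tau).
\]
Replacing $T$ by $P$ in the sum thus costs $O(\bar\tau+(h+\delta+\theta_B)\tau)=O(R)$.

Put $\Gamma_0(u)=\Gamma(y,P_{yx}v)$. The definition of $f_*$ gives $\nu_B\Gamma_0=0$. The function $\Gamma_0$ is smooth in $(u,v,h,b)$, even in $b$, and zero at $h=b=0$. Taking the coefficient of $h$ at $b=0$, and that of $b^2$ at $h=0$ from Lemma~\ref{lem:exp}, we find
\[
\Gamma_0=(qp^{-\alpha})(z)\,g_B+O(h^2+\delta^2),
\]
with the same remainder bound for derivatives in $v$. Now use \eqref{eq:net} and $(1+\zeta_j)^{-\alpha}=1-\alpha\zeta_j+O(\theta_B^2)$ to get
\[
\nu_F\gamma=(qp^{-\alpha})(z)\Bigl(\G_Bg_B-\frac\alpha{n_B}\sum_{j\ne i}\zeta_jg_B(u_j)\Bigr)+O(R).
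\]
Up to $O(s_B/n_B)$, the average $n_B^{-1}\sum\zeta_jg_B(u_j)$ equals
\[
\bar p(x)^{-1}(\hat\nu_B\otimes\G_B)[g_B(u)\sk(u'-u)].
\]
Split $\hat\nu_B=\nu_B+\G_B$ and apply \eqref{eq:quad}. Replacing the density of $\nu_B$ by $\bar p(x)$ then costs $O(hs_B\theta_B)=O(R)$, by \eqref{eq:net}. The average is therefore $\G_B(g_B*\sk)+O(R)$, and
\begin{equation}\label{eq:base}
\nu_F\gamma=p(z)^{1-\alpha}X_B+O(R).
\end{equation}

\emph{Step 4: the fibre sample.} Condition on the base sample and on $z$. In $\hat\nu_F$, replace $z$ by an independent copy on the same fibre. This changes each $\hat p(z')$ by $O(1)$ and $X_F$ by $O(s_F/n_E)$, and both changes are absorbed in the errors below.

Let $S=\{z':\hat K(z,z')>0\}$. Then $\nu_F(S)\le C$. On $S$ we have $|f-f_*|\le Cs_F$, and $\bar\rho=p(z)+O(\vartheta)$ by \eqref{eq:deg}. The degree $\hat p(z')$ involves no other point of the fibre of $z'$. So Lemma~\ref{lem:conc}(i) applies conditionally on $z'$, and the expected number of vertices $z'\in S$ with $|\G_F\hat K(z',\cdot)|>C\theta_F$ is at most $Cn_Ee^{-A\ell_F}$. With the required probability there are none, and also $\hat\nu_F\hat K(z,\cdot)=p(z)+O(\vartheta)$. Expanding $(\hat p/n_E)^{-\alpha}$ about $\bar\rho$ gives
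\begin{align*}
\hat\nu_F\bigl[\hat K(z,\cdot)(\hat p/n_E)^{-\alpha}\bigr]&=p(z)^{1-\alpha}+O(\vartheta),\\
\hat\nu_F\bigl[\hat K(z,\cdot)(\hat p/n_E)^{-\alpha}(f-f_*)\bigr]&=\hat\nu_F\gamma-\alpha(\hat\nu_F\otimes\G_F)\Phi+O(s_F\theta_F^2)\\
&=\nu_F\gamma+\G_F\psi-\alpha(\G_F\otimes\G_F)\Phi+O(s_F\theta_F^2).
\end{align*}
Both $\sup|\psi|$ and $\nu_F|\psi|$ are $O(s_F)$. Lemma~\ref{lem:conc} gives $|\G_F\psi|\le Cs_F\theta_F$ and $|(\G_F\otimes\G_F)\Phi|\le Cs_F\theta_F^2$. Thus
\begin{equation}\label{eq:fibre}
\hat Hf(z)-f_*=(1+O(\vartheta))\,p(z)^{\alpha-1}\bigl(\nu_F\gamma+\G_F\psi+O(s_F\theta_F^2)\bigr).
\end{equation}
Combine this with \eqref{eq:base} and Lemma~\ref{lem:exp}(iii).
\end{proof}

Step 4 used nothing about $f$ and $f_*$ except the bound on $|f-f_*|$. So \eqref{eq:fibre} and the bound on $\G_F\psi$ hold for any function and any number $f_*$, with $\sup_S|f-f_*|$ in place of $s_F$.

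\begin{proof}[Proof of Theorems \ref{thm:inexact} and \ref{thm:exact}(i)]
If $\|f\|_{C^4}\le1$ and $z\in E$, there is a polynomial of degree at most three on $\R^{D+D'}$, with bounded coefficients, that differs from $f$ by $O(|z'-z|^4)$ at $z'\in E$. When $\tau\le h$, the neighbours of $z$ lie within $O(h+b)$ of it. Replacing $f$ by this polynomial thus changes the error at $z$ by $O(\epsilon^2+\delta^2)$. By linearity it suffices to treat finitely many monomials.

Apply Proposition~\ref{prop:lin} to them with $\ell_B=(A+2)\log N_B$ and $\ell_F=(A+2)\log(N_BN_F)$, and take union bounds over base points and vertices. For $\tau\le h$ we have $R\le C(\cR+h\tau+\bar\tau)$.
\end{proof}

\subsection{Empirical Tangent Spaces}

Write $N=N_B$, $L=\log N$ and $r=\sqrt{\ep}$. We use two elementary inequalities:
\begin{equation}\label{eq:elem}
r\mu_P\le(L/N)^{1/d}=h\mu_B^{2/d},\qquad \frac{h^2L}{\sqrt{n_B}}\le C\Bigl(h^4+\frac{h^{3/2}}{\sqrt{n_B}}\Bigr).
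\end{equation}
The first holds because $d\ge2$ and $\mu_P\le1$. For the second, $L\le C\log(1/h)$ if $n_B\le h^{-6}$, and $L/\sqrt{n_B}\le Cn_B^{-1/3}\le Ch^2$ otherwise.

In the next two lemmas $h,r,\mu_B,\mu_P\le c$. Their bounds hold with probability at least $1-N^{-A}$, also conditionally on $\xi_1$.

\begin{lemma}\label{lem:pca}
We have $\hat\Pi_j=\Pi(\xi_j)+\Theta(\xi_j)+Z_j$, where $\Theta$ is deterministic, $\|\Theta\|_{C^2(M)}\le Cr^2$ and $|Z_j|\le Cr\mu_P$. For every $i$ and every monomial $g$ of degree at most two,
\[
\Bigl|\frac1{n_B}\sum_{j\ne i}M_0(t_{ij})\,g\Bigl(\frac{\xi_j-\xi_i}h\Bigr)Z_j\Bigr|\le C\beta,\qquad
\beta=\begin{cases}h\eta+hL/\sqrt{n_B},&r\le h,\\ h\mu_B,&r>h.\end{cases}
\]
\end{lemma}

\begin{proof}
\emph{The mean covariance.} Parametrize the geodesic from $x$ in a unit direction $\theta$ by the signed chord length $t=\pm|y-x|$. The point $y$ is smooth in $(x,t,\theta)$ and invariant under $(t,\theta)\mapsto(-t,-\theta)$, and
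\[
y-x=t\theta+\tfrac12t^2\II(\theta,\theta)+O(t^3).
\]
The volume element is $t^{d-1}dt\,d\theta$ times a smooth factor $1+O(t^2)$ with the same invariance. Substituting $t=rs$ shows that
\[
C_r(x)=r^{-d-2}\int_M\phi(|y-x|/r)(y-x)(y-x)^\top\bar p(y)\,dy
\]
is smooth in $(x,r)$ and even in $r$. No smoothness of $\phi$ is needed, since it appears only as $\phi(s)$. Also $C_0=c_\phi\bar p\,\Pi$ with $c_\phi>0$. Put $\Theta=\cP(C_r)-\Pi$.

\emph{The fluctuation.} Fix $\xi_1$ and replace the other points by a Poisson process of intensity $(N-1)\bar p$. This process has exactly $N-1$ points with probability at least $cN^{-1/2}$, so it suffices to prove the bounds for it with a larger $A$. We use the Mecke formula \cite[Theorem 4.1]{LP}: in expected sums over points of the process, the remaining points may be replaced by an independent copy of the process.

Put $n_P=(N-1)r^d$, and give each point within distance $r$ of $x$ the coordinate $a=t\theta/r$. These coordinates have intensity $n_P(\bar p(x)+O(r))$ on the unit ball. Let $\G_x\varphi$ be the centred sum of the values $\varphi(a)/n_P$, and put
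\[
\Sigma_2=\G_x[\phi(|a|)aa^\top],\qquad\Sigma_3=\G_x[\phi(|a|)\II(a,a)a^\top].
\]
By Bernstein's inequality and a union bound, at every sample point $x$ we have $|\Sigma_2|,|\Sigma_3|\le C\mu_P$, and the PCA matrix divided by $n_Pr^2$ is
\[
C_r(x)+\Sigma_2+\tfrac r2(\Sigma_3+\Sigma_3^\top)+O(r^2\mu_P).
\]
Including $\xi_1$ in these sums adds only $O(1/n_P)$ to each. Replacing $C_r$ by $C_0$, both here and in $\cP(C_r)$, changes the difference of the two spectral projections by $O(r^2\mu_P)$. Since $\cP(C_0+\Sigma_2)=\Pi(x)$, first-order perturbation theory gives, at $x=\xi_j$,
\begin{equation}\label{eq:Z}
Z_j=\tfrac r2(W+W^\top)+O(r^2\mu_P),\qquad W=\Sigma_3\bigl(c_\phi\bar p(x)I+\Sigma_2\bigr)^{-1}.
\end{equation}
This proves $|Z_j|\le Cr\mu_P$. We may assume that every ball of radius $2h$ contains $O(n_B)$ points. If $r>h$, then $r\mu_P\le h\mu_B$, and the proof is complete.

\emph{Averaging when $r\le h$.} Let $\tilde W(x)$ be $W$, computed from the Poisson points, if $|\Sigma_2|,|\Sigma_3|\le C\mu_P$, and zero otherwise. Condition on the unordered pairs $\{\pm a\}$. They determine $\Sigma_2$, and each sign has conditional probability $1/2+O(r)$. The integrand of $\Sigma_3$ is odd, so the conditional mean of $\Sigma_3$ is $\G_x\varphi$ for an even function $\varphi=O(r)$. This has $L^2$ norm $O(r/\sqrt{n_P})$. The truncation of $\Sigma_3$ removes an event whose probability is an arbitrarily high negative power of $N$. Hence $|\E\tilde W(x)|\le Cr\mu_P$.

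Fix a bounded weight $w$ supported in a ball of radius $h$, and partition $\R^D$ into cubes $Q$ of side $r$. Only $O((h/r)^d)$ of them meet the support of $w$ in $M$. Let $S_Q=\sum_{\xi\in Q}w(\xi)\tilde W(\xi)$ if $Q$ contains at most $Cn_P$ points, and $S_Q=0$ in the remaining case, which has probability at most $e^{-cn_P}$. Then $|S_Q|\le Cn_P\mu_P$ and $|\E S_Q|\le Cn_Pr\mu_P$. Each $S_Q$ depends only on the points within distance $r$ of $Q$. The cubes thus split into $4^D$ classes, within each of which the $S_Q$ are independent. Hoeffding's inequality gives
\[
\frac r{n_B}\Bigl|\sum_QS_Q\Bigr|\le Cr^2\mu_P+Cr\mu_P(r/h)^{d/2}\sqrt L\le C\bigl(h\eta+hL/\sqrt{n_B}\bigr).
\]
The $O(1)$ cubes affected by $\xi_1$, the omitted term $j=i$, and the remainder in \eqref{eq:Z} obey the same bound. Apply this to $w(y)=M_0(|y-x|^2/\epsilon)g((y-x)/h)$ for $x$ in an $h/N$-net of $M$. Passing from the net to $x=\xi_i$ costs $O(r\mu_P/n_B)$.
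\end{proof}

\begin{lemma}\label{lem:tau}
In the PCA model,
\[
\tau\le C(h^3+h\eta),\qquad\bar\tau\le C\bigl(h^4+h^2\eta+\eta h\mu_B+h^{3/2}/\sqrt{n_B}\bigr).
\]
Along an admissible sequence, uniformly for $t_{ij},t_{jk}\le1$ and $z=(\xi_i,v)$,
\begin{equation}\label{eq:hol}
T_{kj}T_{ji}v-T_{ki}v=\tfrac12h^2\Omega_z(u_j,u_k)+o(h^2).
\end{equation}
\end{lemma}

\begin{proof}
Put $x=\xi_i$, $a=hu_j$, $Y_0=\Theta(x)$, $Y=Y_0+Z_i$ and $Y'=\Theta(\xi_j)+Z_j$. By \eqref{eq:T}, $P_{ij}T_{ji}-I=\Psi(a,Y,Y')$. We have $|Y|,|Y'|\le C\eta$, and by \eqref{eq:elem},
\[
Y'-Y_0=d\Theta(a)+Z_j+O(r^2h^2)=O(\min(h,\eta)).
\]
The function $\Psi(\cdot,Y,Y')-\Psi(\cdot,0,0)$ has second derivatives $O(\eta)$. Hence
\[
\Psi(a,Y,Y')=\Psi(a,0,0)+\Psi(0,Y,Y')+\partial_1\Psi(0,Y,Y')a+O(h^2\eta).
\]
Expand the second and third terms in $Y'$ about $Y_0$. Since $\Psi(0,0,\cdot)=0$, all derivatives of $\Psi(0,Y,\cdot)$ are $O(\eta)$. With Lemma~\ref{lem:psi} we obtain
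\begin{equation}\label{eq:Psi}
P_{ij}T_{ji}-I=\Psi_0+\Psi_1(a)+\Psi_2(Z_j)+\Psi_3(a,Z_j)+\Psi_4(a,a,a)+O(h^4+h^2\eta).
\end{equation}
The multilinear coefficients are bounded and do not depend on $j$. The first three are
\[
\Psi_0=\Psi(0,Y,Y_0),\qquad\Psi_2=\partial_3\Psi(0,Y,Y_0),\qquad\Psi_1=\partial_1\Psi(0,Y,Y_0)+\Psi_2\circ d\Theta .
\]
Thus $|\Psi_1|,|\Psi_2|\le C\eta$. Since $\Psi(0,Y,Y_0)$ vanishes both for $Y=Y_0$ and for $Y_0=0$, we also have $|\Psi_0|\le C|Y_0||Z_i|\le Cr^3\mu_P$. The bound on $\tau$ now follows from $r\mu_P\le h$.

As vectors of $\R^D$, $T_{ji}v-P_{ji}v=(P_{ij}T_{ji}-I)v+O(h\tau)$. Average \eqref{eq:Psi} with weights $M_0(t_{ij})/n_B$. Odd monomials in $u_j$ have averages $O(h+\mu_B)$, by Lemma~\ref{lem:conc}(i). Lemma~\ref{lem:pca} handles the terms with $Z_j$, because $a=\xi_j-x+O(h^2)$. Therefore
\[
\bar\tau\le C\bigl(r^3\mu_P+(h^3+h\eta)(h+\mu_B)+(\eta+h)\beta\bigr).
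\]
If $r\le h$, then $r^3\mu_P\le h^2\eta$ and $\eta\le2h$. If $r>h$, then $r^3\mu_P\le\eta h\mu_B$. In both cases \eqref{eq:elem} gives the stated bound.

For \eqref{eq:hol}, consider $U(\Lambda,\Lambda'')U(\Lambda'',\Lambda')U(\Lambda',\Lambda)-\Lambda$. It vanishes if $\Lambda'=\Lambda$ or $\Lambda''=\Lambda$. Up to a cubic remainder it is therefore bilinear in $(\Lambda'-\Lambda,\Lambda''-\Lambda)$, with coefficients smooth in $\Lambda$. By Lemma~\ref{lem:pca} and \eqref{eq:elem}, $\hat\Pi_i=\Pi(\xi_i)+o(1)$ and $\hat\Pi_j-\hat\Pi_i=\Pi(\xi_j)-\Pi(\xi_i)+o(h)$, and likewise for $k$. So its values at the three estimated planes and at the three true planes are $O(h^2)$ and differ by $o(h^2)$. The first value is conjugate to $T_{ik}T_{kj}T_{ji}-I$ by $U(\hat\Pi_i,\Pi(\xi_i))$. The second is $P_{ik}P_{kj}P_{ji}-I+O(h^3)$, by Lemma~\ref{lem:psi}. Now use \eqref{eq:curv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pca}(i)]
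Lemma~\ref{lem:tau} gives $\tau\le h$ and $h\tau+\bar\tau\le C(\cR+\epsilon\eta)$. Apply Theorem~\ref{thm:inexact}.
\end{proof}

In the rest of the paper we treat both models together, along an admissible sequence. In the PCA model we work on the event of the last two lemmas. In either model $\tau=o(h)$, \eqref{eq:hol} holds, and $\eta\sqrt L\to0$. Whenever $\ell_B\le CL$, it follows from \eqref{eq:elem} that
\begin{equation}\label{eq:R}
R\le C\bigl(\epsilon^2+\delta^2+\epsilon\eta+s_B\theta_B^2+s_F\theta_F^2\bigr)+o(\sigma).
\end{equation}

\subsection{The Variances and the Limit Theorem}

Below, $\Var X_B$ is conditional on $z$. The variance of $X_F$ is conditional on $z$ and the base sample, with $z$ resampled as in Step 4.

\begin{lemma}\label{lem:var}
Suppose that $\theta_B\to0$. Uniformly in $z$, and on $\mathcal B_i$ in the case of $X_F$,
\begin{gather*}
n_B\bar p(x)\Var X_B=\|g_B-\alpha g_B*\sk\|_2^2+o(s_B^2),\qquad\|g_B-\alpha g_B*\sk\|_2\asymp\|g_B\|_2,\\
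c\|g_F\|_2^2-o(s_F^2)\le n_E\Var X_F\le Cs_F^2 .
\end{gather*}
For fixed $z$, under the hypothesis on $\lambda$ in Theorem~\ref{thm:clt},
\[
n_E\,p(z)\Var X_F=\|g_F-\alpha g_F\star_\lambda\sK\|_2^2+o(s_F^2).
\]
\end{lemma}

\begin{proof}
The formula for $\Var X_B$ follows from the density of $\nu_B$. Convolution with $\sk$ is a compact operator from $L^2$ of the unit ball to $L^2(\R^d)$. It strictly decreases the norm of every nonzero function, since $|\widehat\sk|<1$ away from the origin. Hence
\begin{equation}\label{eq:gap}
\|a*\sk\|_2\le(1-c)\|a\|_2\quad\text{for $a$ supported in the unit ball.}
\end{equation}
This proves the comparison with $\|g_B\|_2$.

Each $T_{kj}$ is a diffeomorphism whose differential is within $O(h)$ of the inclusion of the tangent space in $\R^{D'}$. Thus the integrals of $|\gamma|$ and $|\chi|$ over any one fibre are $O(b^ms_F)$, and they vanish for all but $O(n_B)$ fibres. It follows that
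\[
n_E\Var X_F=p(z)^{2\alpha-2}\nu_F\psi^2+O(b^ms_F^2),
\]
which gives the upper bound.

Give a point $(\xi_k,w)$ with $|w-T_{ki}v|=O(b)$ the coordinates $(u_k,\omega)$, where $b\omega$ is the projection of $w-T_{ki}v$ onto $T_vE_x$. Then $w=T_{ki}v+b\omega+o(b)$, and
\[
\gamma=p(z)^{-\alpha}g_F+o(s_F).
\]
By the grid condition in Step 1, $\hat\nu_B$ differs from $\bar p(x)du$ by $o(1)$, uniformly on uniformly bounded and Lipschitz functions and on slabs. In these coordinates $\nu_F$ therefore tends to $p(z)\,du\,d\omega$ on bounded sets.

For the lower bound put $a(u)=\|g_F(u,\cdot)\|_2$. The kernel $b^{-m}\hat K$ between fibres $j$ and $k$ has integral at most $\sk(u_k-u_j)+o(1)$ in either variable. On the support of $\gamma$ we have $q/\bar\rho=1/\bar p(x)+o(1)$. By the Schur test and the triangle inequality, the norm of $\chi$ in $L^2(E_{\xi_k},b^{-m}dw)$ is at most $p(z)^{-\alpha}(a*\sk)(u_k)+o(s_F)$. Hence
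\[
\|\psi\|_{L^2(\nu_F)}\ge p(z)^{1/2-\alpha}\bigl(\|a\|_2-\|a*\sk\|_2\bigr)-o(s_F),
\]
and \eqref{eq:gap} applies.

Let $\lambda<\infty$. By \eqref{eq:hol}, $T_{kj}$ sends the point with coordinates $(u_j,\omega')$ to the point with coordinates $(u_k,\omega'+\frac\lambda2\Omega_z(u_j,u_k)+o(1))$. So $\chi$ has bounded support in these coordinates, and $\chi=p(z)^{-\alpha}g_F\star_\lambda\sK+o(s_F)$ uniformly. This gives the formula.

Let $\lambda=\infty$ and $\Omega_z\ne0$. An index $j$ contributes $O(s_F/n_B)$ to $\chi(\xi_k,w)$, and only if $|T_{kj}T_{ji}v-w|\le Cb$. Since $b=o(h^2)$, this confines $\Omega_z(u_j,u_k)$ to a ball of radius $o(1)$. Fix $s>0$. If $\|\Omega_z(\cdot,u_k)\|\ge s$, the contributing $u_j$ lie in a slab of width $o(1)$, so $\chi=o(s_F)$ on fibre $k$. The remaining $u_k$ lie in a slab of width $O(s)$. Each fibre contributes $O(s_F/n_B)$ to $\nu_F|\chi|$. Hence $\nu_F\chi^2\le(Cs+o(1))s_F^2$, and we let $s\to0$.
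\end{proof}

The two terms of $g_B$ have opposite parity in $u$, as do those of $g_F$. For nondegenerate $f$ the lemma therefore gives
\begin{equation}\label{eq:order}
\Var X_B\asymp s_B^2/n_B,\qquad\Var X_F\asymp s_F^2/n_E .
\end{equation}
If $\delta=O(\epsilon)$, then $s_B\asymp s_F\asymp h$, and $\nabla^Hf(z)\ne0$ is enough.

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Use Proposition~\ref{prop:lin} with $\ell_B=\log n_B$ and $\ell_F=\log n_E$. By \eqref{eq:R}, $R=O(\epsilon^2+\delta^2+\epsilon\eta)+o(\sigma)$. The bound on $\cE(z)$ follows from the variance bounds and the reduction to monomials.

The variable $X_B$ is a sum of independent centred terms of size $O(s_B/n_B)=o(\sigma)$. Given the base sample, $X_F$ is a sum of independent centred terms of size $O(s_F/n_E)=o(\sigma)$. By Lemma~\ref{lem:var}, $V\asymp\sigma^2$, and w.h.p.\ the two variances equal the two deterministic terms of $V$ up to $o(\sigma^2)$. Expand the characteristic function of $X_F/\sqrt V$ conditionally on the base sample, and then that of $X_B/\sqrt V$. This gives $\E\exp(it(X_B+X_F)/\sqrt V)\to e^{-t^2/2}$.
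\end{proof}

\subsection{Lower Bounds}

\begin{proof}[Proof of Theorems \ref{thm:exact}(ii) and \ref{thm:pca}(ii)]
By compactness, there are finitely many smooth functions such that at each point of $E$ one of them is nondegenerate, with uniform bounds. At each vertex we form $X_B$ and $X_F$ from the first such function, so that \eqref{eq:order} holds uniformly. With $\ell_B=2\log N_B$ and $\ell_F=2\log(N_BN_F)$, Proposition~\ref{prop:lin} holds w.h.p.\ at all vertices. By \eqref{eq:R},
\begin{equation}\label{eq:X}
X:=\max_z|X_B(z)+X_F(z)|\le C(\cE+\epsilon^2+\delta^2+\epsilon\eta)+o(\cR).
\end{equation}

\emph{The bias.} Take $z=z_{1,1}$ and $f(z')=|z'-z|^4$, so that $f(z)=\cL f(z)=0$. Let $t,t'\le1$ be the two arguments of $K$ in $\hat K(z,z')$. Then $|z'-z|\ge h\sqrt t$ and $|z'-z|\ge b\sqrt{t'}-Ch$. Together these give $|z'-z|\ge c(h+b)\sqrt{tt'}$. Apply the degree estimates of Steps 2 and 4 to $K$ and to a multiple of the kernel $t^2t'^2K(t,t')$. They show that $\hat Hf(z)\ge c(h+b)^4$, and hence
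\begin{equation}\label{eq:bias}
\cE\ge c(\epsilon^2+\delta^2)\quad\text{w.h.p.}
\end{equation}

\emph{The fibre term.} Suppose that $\mu_B\to0$, $J\to\infty$, $J\le\min(h,b)^{-1/4}$ and $\log J=o(n_E)$. We claim that for $J$ vertices $z_a$ with prescribed indices, w.h.p.
\begin{equation}\label{eq:lowF}
\max_{a\le J}|X_B(z_a)+X_F(z_a)|\ge cs_F\sqrt{\log J/n_E}.
\end{equation}
Write $\psi_a$ for the function $\psi$ at $z_a$. If $h<b$, take $z_a=z_{a,1}$. Since $J^2h^d\to0$, their base points are w.h.p.\ $10h$-separated, and the $\psi_a$ are supported on disjoint sets of fibres.

If $b\le h$, take any $J$ vertices; there are at least $b^{-m}$. Averaging $\hat K(z_a,z')$ over the position of $z_a$ in its fibre gives $O(b^m)$. Also $\int\hat K(z',z'')\,\nu_F(dz')=O(1)$, the integral being over the fibres neighbouring $z_a$. So the same average of $|\psi_a(z'')|$ is $O(b^ms_F)$, for every $z''$. Given the base sample, $\sum_{a\ne a'}\nu_F|\psi_a\psi_{a'}|$ thus has mean $O(J^2b^ms_F^2)=O(b^{1/2}s_F^2)$, and w.h.p.\ it is at most $b^{1/4}s_F^2$.

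In either case, replace the $J$ vertices in $\hat\nu_F$ by independent copies. By the same bounds, this changes each $X_F(z_a)$ by $O(s_F/n_E)$ w.h.p. Condition on the base sample and the $z_a$. Apply Lemma~\ref{lem:max} to $\varphi_a=\pm\psi_a/(s_F\sqrt{n_E})$, choosing the sign of $X_B(z_a)$. The sum of products of means in that lemma is zero in the first case and $O(b^m)$ in the second. This proves \eqref{eq:lowF}. The largest allowed $J$ gives
\[
X\ge cs_F\sqrt{\log(1/hb)/n_E}.
\]

\emph{The base term.} Take $J=\lfloor h^{-1/4}\rfloor$ and condition on $z_{a,1}$, $a\le J$, again with separated base points. Up to $O(s_B/n_B)$, the $X_B(z_{a,1})$ are centred sums over the remaining base points of functions with disjoint supports. After normalization, the sum of products of means is $O(h^d)$. Lemma~\ref{lem:max} and the bound on $X_F$ give
\[
X\ge cs_B\sqrt{\log(1/h)/n_B}-Cs_F\mu_F .
\]

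\emph{Conclusion.} For $n\ge3$ we have $\sqrt{\log n/n}\le C\sqrt{\log(1/h)/n}+Ch^4$, as one sees by comparing $n$ with $h^{-10}$. Applying this to $n_B$ and $n_E$, the last two displays give $s_B\mu_B+s_F\mu_F\le C(X+\epsilon^2)$. With \eqref{eq:X} and \eqref{eq:bias} we obtain $\cR\le C(\cE+\epsilon\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pca}(iii)]
On the sphere, $\II_a=-xa^\top$. Put $w_i=\Pi(x)(2\Theta(x)+Z_i)x$ at $x=\xi_i$. By Lemma~\ref{lem:psi}, the linear coefficient in \eqref{eq:Psi} is
\[
\Psi_1(a)=-\Skew(aw_i^\top)+O(\eta^2|a|).
\]
The normal component of $y-x$ is exactly $-\frac12|y-x|^2x$. Inserting this in $C_r$ gives $\Pi(x)\Theta(x)x=-c_1r^2\nabla\log\bar p(x)+O(r^3)$, with $c_1>0$. By \eqref{eq:Z},
\[
\Pi(x)Z_ix=-\frac r{2c_\phi\bar p(x)}\,\G_x\bigl[\phi(|a|)|a|^2a\bigr]+o(r\mu_P).
\]
W.h.p.\ the first $\lfloor r^{-1/4}\rfloor$ base points are $10r$-separated, and a fixed fraction of them satisfy $|\nabla\bar p|\ge c$. Apply Lemma~\ref{lem:max}, as for the base term above, to the components of the last centred sum along $\nabla\bar p$. We find an index $i$ with
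\[
|w_i|\ge c\bigl(r^2+r\sqrt{\log(1/r)/n_P}\bigr)-o(\eta)\ge c'\eta .
\]
Let $z=(x,v)=z_{i,1}$. We have $2\Skew(aw_i^\top)v=\langle w_i,v\rangle a-\langle a,v\rangle w_i$. Trying $a=v$ and $a\perp v$, we find unit vectors $a,e\in T_xM$, with $e\perp v$, such that $\langle\Psi_1(a)v,e\rangle\ge c\eta$.

Take $f(y,w)=\langle y-x,a\rangle\langle w,e\rangle$. It vanishes on $E_x$, and
\[
\langle P_{yx}v,e\rangle=-\frac{\langle y,v\rangle\langle y,e\rangle}{1+\langle x,y\rangle}.
\]
Hence $f(z)=\cL f(z)=0$. On the neighbours of $z$ we have $|f|\le Chs_F$. So \eqref{eq:fibre}, with $f_*=0$, gives $|\hat Hf(z)|\ge c|\nu_F\gamma|-o(\cR)$ w.h.p.

By rotational symmetry, $\bar\rho$ is constant on each fibre, and $\cA_t$ multiplies linear functions on a fibre by $M_0(t)+O(\delta)$. Using \eqref{eq:deg},
\[
\nu_F\gamma=\frac1{n_B}\sum_{j\ne i,\ t_{ij}\le1}\bigl((qp^{-\alpha})(z)M_0(t_{ij})+O(h+\delta+\mu_B)\bigr)\langle\xi_j-x,a\rangle\langle T_{ji}v,e\rangle .
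\]
The product of the last two factors is $O(h^3+h^2\eta)$. So the error in the weights contributes $O(\epsilon^2+\delta^2)+o(\cR+\epsilon\eta)$. In the rest, write
\[
T_{ji}v=P_{ji}v+(P_{ij}T_{ji}-I)v+O(h\tau)
\]
and use \eqref{eq:Psi}. The term with $P_{ji}v$ is odd in $u_j$ and contributes $O(h^3(h+\mu_B))$. The terms with $\Psi_0$ and $\Psi_2$ contribute $o(\epsilon\eta)$, since $r\mu_P=o(h)$. The term with $\Psi_3$ contributes $O(h^2\beta)+o(\epsilon\eta)$, which is $o(\cR+\epsilon\eta)$. The term with $\Psi_4$ and the remainders contribute $O(\epsilon^2)+o(\epsilon\eta)$. The term with $\Psi_1$ contributes
\[
\epsilon\,m_{21}\,p(z)^{1-\alpha}\langle\Psi_1(a)v,e\rangle+o(\epsilon\eta).
\]
With \eqref{eq:bias} we conclude that $\epsilon\eta\le C\cE+o(\cR)$. Combine this with $\cR\le C(\cE+\epsilon\eta)$ from part (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The condition in (a) says that $\sigma=o(\epsilon)$, and those in (b) say that $\cR=o(\epsilon)$. Since $\eta\to0$, sufficiency follows from the upper bounds.

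Suppose that $\sigma\ge c\epsilon$ along a subsequence. Passing to a further subsequence, we are in one of three cases. If $n_B$ is bounded, then with probability bounded below $z$ has no neighbouring fibre. If $n_E$ is bounded, then with probability at least $1/2$ there are $O(n_B)$ neighbouring fibres, and given this $z$ is isolated with probability at least $(1-Cb^m)^{Cn_BN_F}\ge c$. If $n_B,n_E\to\infty$, take $f$ nondegenerate at $z$. By \eqref{eq:order} and Lindeberg's theorem, applied to $X_B$ and conditionally to $X_F$, we have $X_B+X_F\ge\sigma$ with probability bounded below. Also $R=o(\sigma)$, as in the proof of Theorem~\ref{thm:clt}. In every case $\cE(z)\ge c\epsilon$ with probability bounded below, uniformly in $z$. This proves (a).

Now suppose that $\cE/\epsilon\to0$ in probability. By what was just shown, $\epsilon n_B,\epsilon n_E\to\infty$. In particular $\mu_B^2=o(h)$. Along any subsequence with $\mu_F\to0$, the lower bounds give $\cR=o(\epsilon)$, as required. Along a subsequence with $\mu_F\ge c$ we would have $\log(1/b)\ge c'n_E$. Then $J=\lfloor e^{\epsilon n_E}\rfloor$ is allowed in \eqref{eq:lowF}. Proposition~\ref{prop:lin}, with $\ell_B=2\log N_B$ and $\ell_F=\log(n_EJ^2)$, holds w.h.p.\ at these $J$ vertices, with $R=o(\epsilon)$. So $\cE\ge c\epsilon$ w.h.p., a contradiction.
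\end{proof}

\begin{thebibliography}{99}

\bibitem{CW} X.~Cheng and N.~Wu, \emph{Eigen-convergence of Gaussian kernelized graph Laplacian by manifold heat interpolation}, Appl. Comput. Harmon. Anal. 61 (2022), 132--190.

\bibitem{CL} R.~R. Coifman and S.~Lafon, \emph{Diffusion maps}, Appl. Comput. Harmon. Anal. 21 (2006), 5--30.

\bibitem{PM} V.~H. de la Pe\~na and S.~J. Montgomery-Smith, \emph{Decoupling inequalities for the tail probabilities of multivariate $U$-statistics}, Ann. Probab. 23 (1995), 806--816.

\bibitem{G1} T.~Gao, \emph{Hypoelliptic diffusion maps I: tangent bundles}, arXiv:1503.05459 (2015).

\bibitem{G2} T.~Gao, \emph{The diffusion geometry of fibre bundles: horizontal diffusion maps}, Appl. Comput. Harmon. Anal. 50 (2021), 147--215.

\bibitem{GK} E.~Gin\'e and V.~Koltchinskii, \emph{Empirical graph Laplacian approximation of Laplace--Beltrami operators: large sample results}, IMS Lecture Notes Monogr. Ser. 51 (2006), 238--259.

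\bibitem{GLZ} E.~Gin\'e, R.~Lata{\l}a and J.~Zinn, \emph{Exponential and moment inequalities for $U$-statistics}, High Dimensional Probability II, Birkh\"auser, 2000, 13--38.

\bibitem{HAL} M.~Hein, J.-Y. Audibert and U.~von Luxburg, \emph{Graph Laplacians and their convergence on random neighborhood graphs}, J. Mach. Learn. Res. 8 (2007), 1325--1368.

\bibitem{IS} Yu.~I. Ingster and I.~A. Suslina, \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}, Springer, 2003.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{S} A.~Singer, \emph{From graph to manifold Laplacian: the convergence rate}, Appl. Comput. Harmon. Anal. 21 (2006), 128--134.

\bibitem{SW} A.~Singer and H.-T. Wu, \emph{Vector diffusion maps and the connection Laplacian}, Comm. Pure Appl. Math. 65 (2012), 1067--1144.

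\bibitem{YWWT} S.-Y. Yeh, Y.-A. Wu, H.-T. Wu and M.-P. Tsui, \emph{Accelerate vector diffusion maps by landmarks}, arXiv:2603.21247 (2026).

\end{thebibliography}

\end{document}
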